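\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vphi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Two-bubble nodal solutions to slightly subcritical problems with Hardy terms: a short proof and a necessary restriction}}
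\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
We consider the problem
\[
-\De u-\mu\frac{u}{|x|^2}=|u|^{2^*-2-\eps}u\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\]
where $0\in\Om\subset\R^N$, $N\ge7$, and $\mu=\mu_0\eps^\al$. A theorem of Bartsch and Guo states that for $\al>\frac{N-4}{N-2}$ and small $\eps$ there are solutions made of a positive bubble at the origin and a negative bubble at another point. We give a short proof for $\frac{N-4}{N-2}<\al<\frac{N-1}{N-2}$, which uses only standard instantons and a $C^0$ expansion of the energy. The upper bound on $\al$ cannot be relaxed: for every $\al\ge\frac{N-1}{N-2}$ we show that the statement is false in the unit ball. For these exponents we obtain two-bubble solutions located as if the Hardy term were absent.

%---------------------------------------------------------------------------
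\section{Introduction}

Let $\Om\subset\R^N$, $N\ge7$, be a smooth bounded domain containing the origin, and let $2^*=\frac{2N}{N-2}$. The subject of this paper is the problem
\begin{equation}\label{pro}
\left\{
\begin{aligned}
-\De u-\mu\frac{u}{|x|^2}&=|u|^{2^*-2-\eps}u&&\quad\text{in }\Om,\\
u&=0&&\quad\text{on }\pa\Om,
\end{aligned}
\right.
\end{equation}
in the limit $\eps\to0^+$. Throughout, $\mu=\mu_0\eps^\al$ with fixed $\mu_0,\al>0$, and solutions are weak solutions in $H^1_0(\Om)$.

For $\mu=0$, the blow-up points of positive solutions are governed by the Green's function of $\Om$; see \cite{BLR,Han,Rey}. Solutions with one positive and one negative bubble were constructed by Bartsch, Micheletti and Pistoia \cite{BMP}, and nodal solutions of low energy were classified in \cite{BEP}. For related critical equations with a Hardy term, blowing-up solutions were found in \cite{FP} for $\mu\to0$ and in \cite{EGPV} for fixed $\mu$. Problem \eqref{pro} was studied by Bartsch and Guo \cite{BG1}. We deal with their two-bubble theorem in general domains, \cite[Theorem~1.1]{BG1}; see also \cite{BG2}. Their results on symmetric configurations and on bubble towers, developed in \cite{BG3,BG4}, are not discussed here.

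Some notation is needed for the statements. The instantons
\[
U_{\de,\xi}(x)=C_0\left(\frac{\de}{\de^2+|x-\xi|^2}\right)^{\frac{N-2}{2}},\qquad C_0=(N(N-2))^{\frac{N-2}{4}},
\]
solve $-\De u=u^{2^*-1}$ in $\R^N$. For $0<\mu<\ov\mu=\frac{(N-2)^2}{4}$, their counterparts for the operator $-\De-\mu|x|^{-2}$ are (see \cite{Ter})
\[
V_\si(x)=\kappa^{\frac{N-2}{2}}C_0\left(\frac{\si}{\si^2|x|^{1-\kappa}+|x|^{1+\kappa}}\right)^{\frac{N-2}{2}},\qquad \kappa=\sqrt{1-\mu/\ov\mu}.
\]
Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Dirichlet Green's function of $\Om$, and put
\[
\Phi(x,y)=H(x,x)^{\frac12}H(y,y)^{\frac12}+G(x,y),\qquad \vphi(x)=\Phi(0,x).
\]
Recall that $G>0$, $\inf H>0$, and $H(x,x)\to\infty$ as $x\to\pa\Om$. Thus the sublevel sets of $\Phi$ in $\{(x,y)\in\Om^2:x\ne y\}$, and those of $\vphi$ in $\Om\setminus\{0\}$, are compact. One statement involves the symmetry
\begin{itemize}
\item[$(S_1)$] $(x_1,x')\in\Om\subset\R\times\R^{N-1}$ implies $(x_1,-x')\in\Om$.
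\end{itemize}
In that case $(a,b)$ is the component of $0$ in $\{t:(t,0,\dots,0)\in\Om\}$, and $\vphi(t)=\vphi(t,0,\dots,0)$.

The solutions in question have the form
\begin{equation}\label{shape}
u_\eps=V_{\si^\eps}-U_{\de^\eps,\xi^\eps}+o(1),\qquad
\si^\eps=\ov\la^\eps\eps^{\frac1{N-2}},\quad \de^\eps=\la^\eps\eps^{\frac1{N-2}},
\end{equation}
where, for some $\eta\in(0,1)$ independent of $\eps$,
\begin{equation}\label{param}
\ov\la^\eps,\la^\eps\in(\eta,1/\eta),\qquad |\xi^\eps|>\eta,\qquad \dist(\xi^\eps,\pa\Om)>\eta.
\end{equation}

\begin{theorem}\label{thm1}
Suppose that $\frac{N-4}{N-2}<\al<\frac{N-1}{N-2}$.
\begin{itemize}
\item[a)] For all small $\eps>0$, problem \eqref{pro} has nodal solutions $\pm u_\eps$ satisfying \eqref{shape} and \eqref{param}, with $o(1)\to0$ in $D^{1,2}(\R^N)$ and $\vphi(\xi^\eps)\to\min\vphi$.
\item[b)] If $(S_1)$ holds and $t^*$ is any local minimum point of $\vphi(t)$ in $(a,b)\setminus\{0\}$, then there are solutions of the same form with $\xi^\eps=(t^\eps,0,\dots,0)$ and $t^\eps\to t^*$.
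\end{itemize}
\end{theorem}

In a), every sequence $\eps\to0$ has a subsequence along which $\xi^\eps$ tends to a minimum point $\xi^*$ of $\vphi$. This is how we read the convergence $\xi^\eps\to\xi^*$ in \cite{BG1}, since minimum points need not be isolated. If $\xi^*$ is an isolated minimum point, the proof gives a family that converges to it without passing to subsequences.

In \cite[Theorem~1.1]{BG1} these conclusions are stated for all $\al>\frac{N-4}{N-2}$. We do not prove them for $\al\ge\frac{N-1}{N-2}$, because they are false for each such $\al$.

\begin{theorem}\label{thm2}
Let $\al\ge\frac{N-1}{N-2}$. Suppose that along a sequence $\eps\to0$ there are solutions of \eqref{pro} satisfying \eqref{shape} and \eqref{param}, with $o(1)\to0$ merely in $L^{2^*}(\Om)$. Then every limit point $(\ov\la,\la,\xi)$ of $(\ov\la^\eps,\la^\eps,\xi^\eps)$ satisfies
\begin{equation}\label{balance}
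\ov\la^{\frac{N-2}{2}}\nabla_xH(0,0)+\la^{\frac{N-2}{2}}\nabla_xG(0,\xi)=0.
\end{equation}
If $\Om=B(0,1)$, there is no such sequence of solutions.
\end{theorem}

Remark~\ref{gap} identifies the step of \cite{BG1} that fails. Two-bubble solutions do exist for the remaining exponents, provided the positive bubble is allowed to leave the origin.

\begin{theorem}\label{thm3}
Let $\al>1$. For all small $\eps>0$, problem \eqref{pro} has solutions $\pm u_\eps$ with
$u_\eps=U_{\de_0^\eps,\xi_0^\eps}-U_{\de_1^\eps,\xi_1^\eps}+o(1)$ in $D^{1,2}(\R^N)$, where $\de_0^\eps,\de_1^\eps$ are comparable to $\eps^{\frac1{N-2}}$ and $\Phi(\xi_0^\eps,\xi_1^\eps)\to\min\Phi$.
\end{theorem}

The idea of the proof of Theorem~\ref{thm1} is to leave $V_\si$ out of the construction. We take two instantons with free centers, as in \cite{BMP}, and treat the Hardy term as a bounded perturbation of norm $O(\mu)$. If the positive instanton is $U_{\si,\si\ze}$, this term contributes a potential well $-\frac\mu2h(\ze)$ to the energy, with its bottom at $\ze=0$. One minimization then determines all parameters. The function $V_\si$ enters only at the end, through $V_\si=U_{\si,0}+o(1)$. This removes several parts of the argument in \cite{BG1}: the spectral analysis at $V_\si$, all projection and interaction estimates for $V_\si$, the expansion of the Hardy--Sobolev constant, the $C^1$ expansion of the reduced energy, and the Hessian computations. Apart from textbook material, the only result we quote is the nondegeneracy of the instanton.

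The reduction scheme is the classical one, see \cite{AM,MP1,Rey}, and the function $\Phi$ comes from \cite{BMP}. A vanishing Hardy term was treated as a perturbation by Felli and Pistoia \cite{FP}. Rescaled centers $\ze$ are used for bubble towers in \cite{MP2}, and the function $h$ appears in the tower construction of \cite[Section~4]{BG1}. Theorem~\ref{thm2} adapts the usual balancing argument for blow-up points, as in \cite{BLR,Han,Rey}.

Section~2 contains the preliminaries. Theorems~\ref{thm1} and \ref{thm3} are proved in Section~3, with two computations postponed to the appendix. Section~4 contains the proof of Theorem~\ref{thm2} and is not needed for the existence results.

%---------------------------------------------------------------------------
\section{Notations and preliminary results}

We give $D^{1,2}(\R^N)$ the scalar product $(u,v)=\int\nabla u\cdot\nabla v$ and the norm $\|\cdot\|$. Extension by zero makes $H^1_0(\Om)$ a closed subspace, and $P$ is the orthogonal projection onto it. Thus $u-Pu$ is harmonic in $\Om$. The norm of $L^s(\Om)$ is $\|\cdot\|_s$, and $\iota^*=(-\De)^{-1}:L^{2N/(N+2)}(\Om)\to H_0^1(\Om)$. We put
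\[
p=2^*-1\in(1,2),\qquad U=U_{1,0},\qquad \tau=\eps^{\frac1{N-2}},\qquad \ell=\eps|\ln\eps|.
\]
Since $N\ge7$, we have $\sqrt\eps=O(\tau^2)$ and $\ell=O(\tau^{\frac{N+2}2})$. Let $f_\eps(s)=|s|^{p-1-\eps}s$ and $F_\eps(s)=\int_0^sf_\eps$. The solutions of \eqref{pro} are the critical points of the even $C^2$ functional
\[
J_\eps(u)=\frac12\|u\|^2-\int_\Om F_\eps(u)-\frac\mu2\int_\Om\frac{u^2}{|x|^2},\qquad u\in H_0^1(\Om).
\]
By Hardy's inequality $\ov\mu\int u^2/|x|^2\le\|u\|^2$, the last term is a quadratic form of norm $O(\mu)$.

\begin{proposition}[\cite{BE}]\label{nondeg}
The solutions $Z\in D^{1,2}(\R^N)$ of $-\De Z=pU^{p-1}Z$ are the linear combinations of $Z^0=\pa_\de U_{\de,0}|_{\de=1}$ and $Z^j=-\pa_jU$, $j=1,\dots,N$.
\end{proposition}

For $\eta\in(0,1)$, let $\cO_\eta$ be the set of $q=(\la_0,\la_1,\xi_0,\xi_1)\in(\eta,1/\eta)^2\times\Om^2$ with $\dist(\xi_i,\pa\Om)>\eta$ and $|\xi_0-\xi_1|>\eta$. Constants $c,C>0$ and the symbols $O$, $o$ are uniform in $q\in\cO_\eta$ as $\eps\to0$. For $i=0,1$ we write
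\[
\de_i=\la_i\tau,\qquad \La_i=\la_i^{\frac{N-2}2},\qquad U_i=U_{\de_i,\xi_i},\qquad B_i=B(\xi_i,\eta/2).
\]
Our approximate solution is
\[
W=W_q=PU_0-PU_1.
\]

In $\Om$ we have $c\sqrt\eps\le U_i\le C/\sqrt\eps$ and $U_i\le C\sqrt\eps\,|x-\xi_i|^{2-N}$. The last bound gives $U_i^{p-1}\le C\tau^2|x-\xi_i|^{-4}$, and $|x|^{-4}\in L^{2N/(N+2)}_{\rm loc}$ because $N>6$. Hence
\begin{equation}\label{basic}
U_i^{-\eps}=1+O(\ell)\ \text{ in }\Om,\qquad \|U_i^{p-1}\|_1\le C\|U_i^{p-1}\|_{2N/(N+2)}=O(\tau^2).
\end{equation}
Put $A=\int_{\R^N}U^p$. Since $|y|U^p$ is integrable, rescaling shows that for $g$ bounded in $C^1(B_i)$
\begin{equation}\label{dirac}
\int_{B_i}U_i^p\,g=A\La_i\sqrt\eps\,\big(g(\xi_i)+O(\tau)\big).
\end{equation}

\begin{proposition}\label{proj}
We have $|W|\le U_0+U_1$ in $\Om$. In $B_i$,
\begin{equation}\label{theta}
(-1)^iW=U_i-\theta_i,\qquad \theta_i=C_0\sqrt\eps\,R_i+O(\tau^2\sqrt\eps),
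\end{equation}
where $R_i(x)=\La_iH(x,\xi_i)+\La_{1-i}G(x,\xi_{1-i})$ is harmonic and bounded in $C^2(B_i)$. In particular $|\theta_i|\le C\sqrt\eps\le CU_i$ in $B_i$.
\end{proposition}

\begin{proof}
Outside $B_i$, and so on $\pa\Om$, we have $U_i=C_0\La_i\sqrt\eps\,|x-\xi_i|^{2-N}+O(\tau^2\sqrt\eps)$. The maximum principle gives $0\le PU_i\le U_i$ and $U_i-PU_i=C_0\La_i\sqrt\eps\,H(\cdot,\xi_i)+O(\tau^2\sqrt\eps)$ in $\Om$. Insert these expansions in $\theta_i=(U_i-PU_i)+PU_{1-i}$.
\end{proof}

The next statement is all that we need to know about $V_\si$.

\begin{proposition}\label{VU}
If $\si/\tau\in(\eta,1/\eta)$, then $\|V_\si-U_{\si,0}\|\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
With $s=\si^{1/\kappa}$ we have $V_\si(x)=s^{-\frac{N-2}2}V_1(x/s)$, so $\|V_\si-U_{s,0}\|=\|V_1-U\|$. This tends to $0$ by dominated convergence, because $\kappa\to1$ and $|\nabla V_1|\le CV_1/|x|\le C\min\{|x|^{-2},|x|^{2-N}\}$ for $\kappa$ near $1$. Finally $\ln(s/\si)=O(\mu|\ln\eps|)\to0$, so $\|U_{s,0}-U_{\si,0}\|\to0$.
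\end{proof}

%---------------------------------------------------------------------------
\section{Solutions with two bubbles concentrating at different points}

\subsection{The finite dimensional reduction}

In this subsection $\al>0$ and $\eta\in(0,1)$ are arbitrary. Let $D_1,\dots,D_{2N+2}$ be the derivatives $\la_i\,\pa/\pa\la_i$ and $\de_i\,\pa/\pa\xi_{i,j}$, where $i=0,1$ and $j=1,\dots,N$. Put $e_k=D_kW$. Let $\Pi$ be the orthogonal projection of $H_0^1(\Om)$ onto the span of the $e_k$, let $\Pi^\bot=\mathrm{Id}-\Pi$, and define the self-adjoint operator
\[
Lv=v-p\,\iota^*\big((U_0^{p-1}+U_1^{p-1})v\big),\qquad v\in H_0^1(\Om).
\]

Suppose that $D_k$ acts on the parameters of $U_i$, so that $e_k=(-1)^iPD_kU_i$. The isometry
\begin{equation}\label{rescale}
v\mapsto\de_i^{\frac{N-2}2}v(\xi_i+\de_i\,\cdot\,)
\end{equation}
of $D^{1,2}(\R^N)$ takes $U_i$, $D_kU_i$ and $D_lD_kU_i$ to functions independent of $\eps$ and $q$. In particular, it takes $D_kU_i$ to one of the mutually orthogonal functions $Z^j$. As $C_c^\infty(\R^N)$ is dense, $U_i$ and $D_kU_i$ lie within distance $o(1)$ of $H_0^1(B_i)$. Therefore $\|PU_i-U_i\|\to0$ and $\|PD_kU_i-D_kU_i\|\to0$. Since $B_0\cap B_1=\emptyset$, there are constants $d_k>0$ with
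\begin{equation}\label{gram}
(e_k,e_k)\to d_k,\qquad (e_k,e_l)\to0\ \ (k\ne l),\qquad \|D_le_k\|\le C,\qquad \|Le_k\|\to0.
\end{equation}
For the last assertion we use $PD_kU_i=p\,\iota^*(U_i^{p-1}D_kU_i)$ and the fact that $U_{1-i}^{p-1}$ is bounded in $L^{N/2}(\Om)$ and tends to $0$ in $L^{N/2}(B_i)$. It follows from \eqref{gram} that $\|\Pi L\|=\|L\Pi\|\to0$.

\begin{proposition}\label{linear}
For small $\eps$, the operator $L+\Pi$ is invertible and $\|(L+\Pi)^{-1}\|\le C$.
\end{proposition}

\begin{proof}
The operator is self-adjoint, so it suffices to bound it from below. If this fails, there are $\eps_n\to0$, $q_n\in\cO_\eta$ and $v_n$ with $\|v_n\|=1$ and $(L+\Pi)v_n\to0$. Applying $\Pi$ gives $\Pi v_n\to0$, and hence $Lv_n\to0$.

Fix $i$, let $\wt v_n$ be the image of $v_n$ under \eqref{rescale}, and pass to a subsequence with weak limit $Z$. Testing $Lv_n\to0$ with rescaled functions from $C_c^\infty(\R^N)$ gives $-\De Z=pU^{p-1}Z$. From $\Pi v_n\to0$ we get $(Z,Z^j)=0$ for $j=0,\dots,N$. Thus $Z=0$ by Proposition~\ref{nondeg}. So $\wt v_n^2\rightharpoonup0$ in $L^{N/(N-2)}(\R^N)$, and $\int U_i^{p-1}v_n^2=\int U^{p-1}\wt v_n^2\to0$. As this holds for $i=0,1$, we obtain $(Lv_n,v_n)\to1$, a contradiction.
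\end{proof}

\begin{proposition}\label{reduction}
Let $r=\tau^{\frac{N+2}2}+\mu$. There is $\rho>0$ such that the following holds for small $\eps$.
\begin{itemize}
\item[a)] For each $q\in\cO_\eta$ there is exactly one $v_q\in H^1_0(\Om)$ with $\|v_q\|\le\rho$, $\Pi v_q=0$ and $\Pi^\bot\nabla J_\eps(W_q+v_q)=0$. It is of class $C^1$ in $q$, and $\|v_q\|\le Cr$.
\item[b)] The function $I_\eps(q)=J_\eps(W_q+v_q)$ satisfies $I_\eps(q)=J_\eps(W_q)+O(r^2)$.
\item[c)] If $q$ is a critical point of $I_\eps$, then $W_q+v_q$ solves \eqref{pro}.
\end{itemize}
\end{proposition}

\begin{proof}
The two equations in a) are together equivalent to
\[
E(q,v):=\Pi v+\Pi^\bot\nabla J_\eps(W_q+v)=0.
\]
We have $\pa_vE-(L+\Pi)=\Pi^\bot(\nabla^2J_\eps(W+v)-L)-\Pi L$. By Lemma~\ref{A1}, this is as small as we wish for $\|v\|\le\rho$ if $\rho$ and $\eps$ are small, and $\|E(q,0)\|\le Cr$. So $v\mapsto v-(L+\Pi)^{-1}E(q,v)$ is $\frac12$-Lipschitz on a fixed ball $\|v\|\le\rho$ and moves $0$ by $O(r)$. The contraction principle and the implicit function theorem give a). Taylor's formula and Lemma~\ref{A1} give b).

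For c), write $\nabla J_\eps(W_q+v_q)=\sum_lc_le_l$. Differentiating $(v_q,e_l)=0$ yields $(D_kv_q,e_l)=-(v_q,D_ke_l)=o(1)$. At a critical point, therefore,
\[
0=D_kI_\eps(q)=\sum_lc_l\big((e_k,e_l)+o(1)\big)\qquad\text{for all }k.
\]
By \eqref{gram}, all $c_l$ vanish.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm3}}

Write $\la=(\la_0,\la_1)$, $b_1=\frac12C_0A$ and $b_2=\frac1{2^*}\int_{\R^N}U^{2^*}$. The reduced energy is described by
\begin{gather*}
\psi(\la,\xi_0,\xi_1)=b_1\big(H(\xi_0,\xi_0)\La_0^2+H(\xi_1,\xi_1)\La_1^2+2G(\xi_0,\xi_1)\La_0\La_1\big)-b_2\ln(\La_0\La_1),\\
h(\ze)=\int_{\R^N}\frac{U^2(y-\ze)}{|y|^2}\,dy.
\end{gather*}
Completing the square, we get
\[
\psi=b_1\big(H(\xi_0,\xi_0)^{\frac12}\La_0-H(\xi_1,\xi_1)^{\frac12}\La_1\big)^2+2b_1\Phi(\xi_0,\xi_1)\La_0\La_1-b_2\ln(\La_0\La_1).
\]
So $\psi(\cdot,\xi_0,\xi_1)$ has a unique minimum point $\la(\xi_0,\xi_1)$, at which the square vanishes and $\La_0\La_1=b_2/(2b_1\Phi)$. This point depends continuously on $(\xi_0,\xi_1)$, and
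\begin{equation}\label{minpsi}
\min_\la\psi(\la,\xi_0,\xi_1)=b_2+b_2\ln\frac{2b_1\Phi(\xi_0,\xi_1)}{b_2}.
\end{equation}
The function $h$ is continuous by Hardy's inequality. Since $U$ is radial and strictly decreasing,
\begin{equation}\label{hmax}
2\big(h(0)-h(\ze)\big)=\int_{\R^N}\big(U^2(y)-U^2(y-\ze)\big)\left(\frac1{|y|^2}-\frac1{|y-\ze|^2}\right)dy>0\qquad\text{for }\ze\ne0.
\end{equation}

\begin{lemma}\label{expansion}
Let $\frac{N-4}{N-2}<\al<\frac{N-1}{N-2}$. Uniformly for $q=(\la,\de_0\ze,\xi)\in\cO_\eta$ with $|\ze|\le1$,
\[
I_\eps(q)=a_\eps+\eps\,\psi(\la,0,\xi)-\frac\mu2h(\ze)+o(\min\{\eps,\mu\}),
\]
where $a_\eps$ does not depend on $q$.
\end{lemma}

\begin{proof}
We have $\psi(\la,\de_0\ze,\xi)=\psi(\la,0,\xi)+O(\tau)$. So Proposition~\ref{reduction}\,b) and Lemma~\ref{A2} give the formula with remainder $O(\eps\tau+\mu\tau^2+\mu^2)$. The upper bound on $\al$ says that $\eps\tau=o(\mu)$. The lower bound says that $\mu\tau^2=o(\eps)$. It also implies $\al>\frac12$, so that $\mu^2=o(\eps)$.
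\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
a) Let $\xi^*$ be a minimum point of $\vphi$. Put $X=\{\vphi\le\vphi(\xi^*)+1\}$ and $Y=\{\ze\in\R^N:|\ze|\le1\}$. Choose a compact square $Q\subset(0,\infty)^2$ whose interior contains $\la(0,\xi)$ for all $\xi\in X$. For a suitable $\eta$ and small $\eps$, the change of variables $(\la,\ze,\xi)\mapsto q=(\la,\la_0\tau\ze,\xi)$ maps $Q\times Y\times X$ into $\cO_\eta$.

Let $(\la,\ze,\xi)$, depending on $\eps$, minimize $I_\eps$ on the compact set $Q\times Y\times X$. Let $m$ be the minimum of $\psi(\cdot,0,\cdot)$ on $Q\times X$. Comparing with the point $(\la(0,\xi^*),0,\xi^*)$, we obtain from Lemma~\ref{expansion}
\[
\eps\big(\psi(\la,0,\xi)-m\big)+\frac\mu2\big(h(0)-h(\ze)\big)\le o(\min\{\eps,\mu\}).
\]
Both terms on the left are nonnegative, so $\psi(\la,0,\xi)\to m$ and $h(\ze)\to h(0)$. By \eqref{minpsi}, \eqref{hmax} and compactness,
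\[
\vphi(\xi)\to\vphi(\xi^*),\qquad \la-\la(0,\xi)\to0,\qquad \ze\to0.
\]
Hence the minimum point is interior for small $\eps$, and $u_\eps=W_q+v_q$ solves \eqref{pro} by Proposition~\ref{reduction}. In $D^{1,2}(\R^N)$ we have
\[
u_\eps=U_{\de_0,\de_0\ze}-U_{\de_1,\xi}+o(1)=V_{\de_0}-U_{\de_1,\xi}+o(1),
\]
by Proposition~\ref{VU} and because $\|U_{\de_0,\de_0\ze}-U_{\de_0,0}\|=\|U_{1,\ze}-U\|\to0$. This proves \eqref{shape} and \eqref{param}, and shows that $u_\eps$ changes sign. If $\xi^*$ is an isolated minimum point, we may take for $X$ a small closed ball around it, and then $\xi\to\xi^*$.

b) The function $H$ is harmonic in $\Om\times\Om$, so $\vphi(t)$ is real analytic on $(a,0)$ and on $(0,b)$. It is unbounded on each of these intervals. Therefore $t^*$ is a strict local minimum point. Repeat the argument of a) with $\xi^*=(t^*,0,\dots,0)$, with $X$ a short closed segment of the $x_1$-axis centered at $\xi^*$, and with $Y=[-1,1]\times\{0\}$. We obtain a relatively interior minimum point with $\xi\to\xi^*$ and $\ze\to0$. By $(S_1)$ and the uniqueness of $v_q$, the function $I_\eps$ is unchanged when the reflection $(x_1,x')\mapsto(x_1,-x')$ is applied to both $\xi_0$ and $\xi_1$. So its derivatives in the $x'$-directions vanish at our point, which is therefore a critical point of $I_\eps$. We conclude as in a).
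\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\mu=o(\eps)$. Proposition~\ref{reduction}\,b), \eqref{energy} and Hardy's inequality give $I_\eps=a_\eps+\eps\psi+o(\eps)$ on each $\cO_\eta$. Let $X=\{\Phi\le\min\Phi+1\}$, and let $Q\subset(0,\infty)^2$ be a compact square containing $\la(X)$ in its interior. By \eqref{minpsi}, minimum points of $I_\eps$ on $Q\times X$ satisfy $\Phi(\xi_0,\xi_1)\to\min\Phi$ and $\la-\la(\xi_0,\xi_1)\to0$. So they are interior for small $\eps$, and Proposition~\ref{reduction} applies.
\end{proof}

%---------------------------------------------------------------------------
\section{An obstruction to concentration at the origin}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assumption on $\al$ means that $\mu=O(\eps\tau)=O(\tau^{N-1})$. We write $u=u_\eps$.

\emph{Step 1.} We show that $u=W_q+v_q$ for suitable $q$.

Let $q'=(\la_0',\la_1',\xi_0',\xi_1')=(\ov\la^\eps,\la^\eps,0,\xi^\eps)\in\cO_\eta$ and $v=u-W_{q'}$. By \eqref{shape} and Proposition~\ref{VU}, $\|v\|_{2^*}\to0$. Since $\nabla J_\eps(u)=0$,
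\[
\|v\|^2-\mu\int_\Om\frac{v^2}{|x|^2}=\int_\Om\big(f_\eps(u)-f_\eps(W_{q'})\big)v-(\nabla J_\eps(W_{q'}),v)\le C\|v\|_{2^*}+Cr\|v\|,
\]
where we used Lemma~\ref{A1}. Hence $\|v\|\to0$.

Let $q$ minimize $\|u-W_q\|$ subject to $|\la_i-\la_i'|+|z_i|\le\eta/2$ for $i=0,1$, where $z_i=(\xi_i-\xi_i')/\tau$. Then $q\in\cO_{\eta/2}$ and $\|W_q-W_{q'}\|\le2\|v\|\to0$. Restricting to $B(\xi_i',\tau)$, using \eqref{theta} and rescaling, we find that $U_{\la_i,z_i}-U_{\la_i',0}\to0$ in $L^{2^*}(B(0,1))$. The parameters stay in a compact set, and an instanton is determined by its restriction to a ball. Thus $\la_i-\la_i'\to0$ and $z_i\to0$.

So $q$ is an interior minimum point, which gives $\Pi(u-W_q)=0$. From now on we replace $\eta$ by $\eta/2$. The uniqueness in Proposition~\ref{reduction}\,a) yields
\begin{equation}\label{apriori}
u=W_q+v_q,\qquad \|v_q\|=O(\tau^{\frac{N+2}2}),\qquad \ze:=\xi_0/\de_0\to0.
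\end{equation}

\emph{Step 2.} We show that $\nabla R_0(\xi_0)\to0$.

Let $\chi\in C_c^\infty(B_0)$ be a fixed function of $|x-\xi_0|$ which equals $1$ near $\xi_0$. Fix $j$ and put $Z=\de_0\pa_jU_0$. Then $|Z|\le CU_0$ and
\[
-\De(\chi Z)=pU_0^{p-1}\chi Z+g,\qquad g=-2\nabla\chi\cdot\nabla Z-Z\De\chi=O(\tau^{N/2}).
\]
In $B_0$ we have $u=U_0+w$ with $w=v_q-\theta_0$. We test \eqref{pro} with $\chi Z$. The integrals $\int\nabla U_0\cdot\nabla(\chi Z)$ and $\int f_\eps(U_0)\chi Z$ vanish by oddness, so
\begin{equation}\label{test}
\int_{B_0}wg=\int_{B_0}\big(f_\eps(U_0+w)-f_\eps(U_0)-pU_0^{p-1}w\big)\chi Z+\mu\int_{B_0}\frac{u\chi Z}{|x|^2}.
\end{equation}

Since $1<p-\eps<2$, we have $|f_\eps(s+t)-f_\eps(s)-f_\eps'(s)t|\le Cs^{p-2-\eps}t^2$ for all $s>0$ and $t\in\R$. Indeed, for $|t|\le s/2$ this is Taylor's formula, and otherwise the left side is at most $C|t|^{p-\eps}$. By \eqref{basic} and \eqref{apriori},
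\[
M:=\int_{B_0}U_0^{p-1}w^2\le C\big(\|v_q\|^2+\eps\tau^2\big)=O(\tau^N).
\]
So the first integral on the right of \eqref{test} is bounded in absolute value by
\[
C\int_{B_0}\big(U_0^{p-1}w^2+\ell\,U_0^p|w|\big)\le C\big(M+\ell M^{\frac12}\big)=O(\tau^N).
\]
Next, $w/|x|\to0$ in $L^2(B_0)$ and $\ze\to0$. Hardy's inequality, rescaling and oddness give
\[
\int_{B_0}\frac{u\chi Z}{|x|^2}=\int_{\R^N}\frac{U_{1,\ze}\,\pa_jU_{1,\ze}}{|y|^2}+o(1)=\int_{\R^N}\frac{U\pa_jU}{|y|^2}+o(1)=o(1).
\]
Thus the right side of \eqref{test} is $O(\tau^N)+o(\mu)=o(\eps\tau)$.

By \eqref{theta} and \eqref{apriori}, the left side equals $-C_0\sqrt\eps\int_{B_0}R_0g+O(\tau^{N+1})$. As $R_0$ is harmonic, $\int_{B_0}R_0\De(\chi Z)=0$. Together with \eqref{dirac} this gives
\[
\int_{B_0}R_0g=-\de_0\int_{B_0}\chi R_0\,\pa_j(U_0^p)=\de_0\int_{B_0}U_0^p\,\pa_j(\chi R_0)=A\La_0\de_0\sqrt\eps\,\big(\pa_jR_0(\xi_0)+O(\tau)\big).
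\]
Dividing \eqref{test} by $\eps\tau$, we obtain $\pa_jR_0(\xi_0)\to0$. Since $q-q'\to0$, this proves \eqref{balance}.

\emph{Step 3.} For $\Om=B(0,1)$ we have $H(x,y)=(1-2x\cdot y+|x|^2|y|^2)^{\frac{2-N}2}$. Hence
\[
\nabla_xH(0,0)=0,\qquad \nabla_xG(0,\xi)=(N-2)\big(|\xi|^{-N}-1\big)\xi\ne0\quad\text{for }0<|\xi|<1,
\]
and \eqref{balance} cannot hold.
\end{proof}

\begin{remark}\label{gap}
The construction in \cite{BG1} would give \eqref{shape} with a remainder tending to $0$ in $H^1(\Om)$, so Theorem~\ref{thm2} applies to it. The discrepancy comes from \cite[Proposition~3.1]{BG1}. That proposition asserts uniform invertibility of the linearized operator when the only orthogonality condition at the origin is the one for the dilation mode $\pa_\si V_\si$. Step~2 of its proof uses that the blow-up limit at the origin is also orthogonal to the $N$ translation modes, which was not imposed. These modes are not in the kernel for fixed $\mu>0$, but they belong to the approximate kernel as $\mu\to0$; compare \eqref{gram}. In our proof the $N$ additional equations are solved by the choice of $\ze$.
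\end{remark}

%---------------------------------------------------------------------------
\appendix
\section{Appendix}

Both lemmas hold for every $\al>0$. We use repeatedly that $U_i=O(\sqrt\eps)$ outside $B_i$, that $\eps^{-\eps}\le C$, and that $(\sqrt\eps)^{p-1}=\tau^2$, $(\sqrt\eps)^p=\tau^{\frac{N+2}2}$ and $(\sqrt\eps)^{p+1}=\tau^N=\eps\tau^2$.

\begin{lemma}\label{A1}
We have $\|\nabla J_\eps(W)\|\le C(\tau^{\frac{N+2}2}+\mu)$ and, for $v\in H_0^1(\Om)$,
\[
\|\nabla^2J_\eps(W+v)-L\|\le C\big(\|v\|^{p-1-\eps}+\tau^2+\mu\big).
\]
\end{lemma}

\begin{proof}
The Hardy term contributes $O(\mu)$ to both quantities. The rest of $\nabla J_\eps(W)$ is $\iota^*(U_0^p-U_1^p-f_\eps(W))$. By Proposition~\ref{proj}, the mean value theorem and \eqref{basic},
\[
|U_0^p-U_1^p-f_\eps(W)|\le C\tau^{\frac{N+2}2}+C\sum_i\big(\sqrt\eps\,U_i^{p-1}+\ell\,U_i^p\big).
\]
This holds in each $B_i$, and outside $B_0\cup B_1$ the first term on the right suffices. By \eqref{basic}, the right side is $O(\tau^{\frac{N+2}2})$ in $L^{2N/(N+2)}(\Om)$.

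Next, $f_\eps'$ is even and $|f_\eps'(s)-f_\eps'(t)|\le p|s-t|^{p-1-\eps}$. So in the same way
\[
|f_\eps'(W+v)-pU_0^{p-1}-pU_1^{p-1}|\le C\Big(|v|^{p-1-\eps}+\tau^2+\ell\sum_iU_i^{p-1}\Big).
\]
The right side is $O(\|v\|^{p-1-\eps}+\tau^2)$ in $L^{N/2}(\Om)$. The inequalities of H\"older and Sobolev finish the proof.
\end{proof}

\begin{lemma}\label{A2}
There is a number $a_\eps$, independent of $q$, such that
\begin{equation}\label{energy}
\frac12\|W\|^2-\int_\Om F_\eps(W)=a_\eps+\eps\,\psi(q)+O(\eps\tau).
\end{equation}
If $\xi_0=\de_0\ze$ with $|\ze|\le1$, then
\begin{equation}\label{hardy}
\int_\Om\frac{W^2}{|x|^2}=h(\ze)+O(\tau^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dirac} and \eqref{theta},
\[
m_i:=\int_{B_i}U_i^p\theta_i=2b_1\eps\La_iR_i(\xi_i)+O(\eps\tau).
\]
Since $\|W\|_1=O(\sqrt\eps)$ and $U_i^p=O(\tau^{\frac{N+2}2})$ outside $B_i$,
\[
\|W\|^2=\int_\Om(U_0^p-U_1^p)W=\sum_i\int_{B_i}U_i^p(U_i-\theta_i)+O(\tau^N)=2\int_{\R^N}U^{2^*}-m_0-m_1+O(\tau^N).
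\]
Outside $B_0\cup B_1$ we have $F_\eps(W)=O(\tau^N)$. In $B_i$, Taylor's formula and \eqref{basic} give
\[
F_\eps(W)=F_\eps(U_i)-(1+O(\ell))U_i^p\theta_i+O(\eps U_i^{p-1}).
\]
Integrating, and using \eqref{basic} and $\eps\ell=O(\tau^N)$, we get
\[
\int_\Om F_\eps(W)=\sum_i\int_{\R^N}F_\eps(U_i)-m_0-m_1+O(\tau^N).
\]
Put $\gamma_\eps=\eps^{\eps/2}\int_{\R^N}F_\eps(U)=b_2+O(\ell)$. By scaling,
\[
\int_{\R^N}F_\eps(U_i)=\gamma_\eps\La_i^\eps=\gamma_\eps+b_2\eps\ln\La_i+O(\eps\ell).
\]
As $\psi=b_1\sum_i\La_iR_i(\xi_i)-b_2\ln(\La_0\La_1)$, this proves \eqref{energy} with $a_\eps=\int_{\R^N}U^{2^*}-2\gamma_\eps$.

For \eqref{hardy}, note that $h(\ze)=\int_{\R^N}U_0^2/|x|^2$. In $L^2(B_0)$, the function $U_0/|x|$ is bounded and $(W-U_0)/|x|=-\theta_0/|x|$ has norm $O(\sqrt\eps)=O(\tau^2)$. So the integrals of $W^2/|x|^2$ and $U_0^2/|x|^2$ over $B_0$ differ by $O(\tau^2)$. Outside $B_0$ we have $|x|\ge\eta/4$ for small $\eps$, so there both integrals are at most $C\int_{\R^N}(U_0^2+U_1^2)=O(\tau^2)$.
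\end{proof}

%---------------------------------------------------------------------------
\end{document}
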